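\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\LT}{\operatorname{LT}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vp}{\val_p}
\newcommand{\vy}{\val_Y}
\newcommand{\ve}{\val_{\mathrm{E}}}
\newcommand{\dsh}{d\text{-}\mathrm{sh}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\newcommand{\tate}[1]{#1\langle T\rangle}
\newcommand{\efont}{\mathbf{E}}
\newcommand{\et}{\widetilde{\mathbf{E}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\NumberTheoremsIn{subsection}

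\title{Super-H\"older vectors and Gauss's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_\infty/K$ be an almost totally ramified $p$-adic Lie extension of a $p$-adic field. Berger and Rozensztajn proved, for $p \neq 2$, that taking super-H\"older vectors in the tilt of $K_\infty$ yields the perfection of the field of norms. We give a simpler proof, which is valid for every $p$. It uses neither a theorem of Ax--Sen--Tate type nor a description of the image of the field of norms in the tilt. We only compare value groups, by applying Gauss's lemma to one explicit power series.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

Let $K$ be a $p$-adic field, by which we mean a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$. Let $K_\infty/K$ be a Galois extension whose group $\Gamma$ is a $p$-adic Lie group of dimension $d \geq 1$, with open inertia subgroup. Two fields of characteristic $p$ are attached to this extension: the tilt $\et_{K_\infty}$, which is perfect and carries a valuation $\ve$, and its discretely valued subfield $X_K(K_\infty)$, the field of norms. We write $\phi$ for the Frobenius map.

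Choose a uniform open subgroup $G$ of $\Gamma$, and put $G_n = G^{p^n}$. Following Berger and Rozensztajn \cite{BR25}, we denote by $\et_{K_\infty}^{\dsh}$ the set of super-H\"older vectors of exponent $d$. These are the $x \in \et_{K_\infty}$ for which there are $\lambda,\mu \in \RR$ such that
\begin{equation}
\label{defsh}
\ve(g(x)-x) \geq p^\lambda \cdot p^{dn} + \mu \quad \text{for all $n \geq 0$ and $g \in G_n$.}
\end{equation}
The purpose of this note is to give a simple proof of the following result (theorem \ref{main}). For $p \neq 2$, it is theorem A of \cite{BR25}.

\begin{enonce*}{Theorem A}
For every prime $p$, the set $\et_{K_\infty}^{\dsh}$ is equal to $\cup_{m \geq 0} \phi^{-m}(X_K(K_\infty))$.
\end{enonce*}

The cyclotomic case was first treated in \cite{BR22} by means of Tate traces, and then by Porat \cite{P24} by means of locally analytic vectors in mixed characteristic. The proof of the general case in \cite{BR25}, which Yuan \cite{Y25} adapted to the Kummer tower, rests on two results. The first is Ax's theorem \cite{A70} on the approximation of almost invariant elements, in the optimal form due to Le Borgne \cite{LB10}. Ax's proof is an induction on the degree that follows the roots of higher derivatives of minimal polynomials, and Le Borgne's is a descent along an auxiliary Kummer tower. The second is the description of the image of $X_K(K_\infty)$ in the tilt (prop 2.1.3 of \cite{BR25}, after \cite{W83} and \cite{CD15}). It assembles the approximations obtained at all the finite levels into a norm compatible sequence.

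We use neither result, and we construct no approximations. An element of the tilt that is not in $X_K(K_\infty)$ differs from some element of $X_K(K_\infty)$ by an element whose valuation is outside the value group of $X_K(K_\infty)$. It is therefore enough to control one valuation, at one finite level. The statement that does this (prop \ref{key}) is the following: if $L/F$ is a finite Galois extension of $p$-adic fields, and $z \in L^\times$ satisfies $\vp(g(z)/z-1) > 1/(p-1)$ for all $g \in \Gal(L/F)$, then $\vp(z) \in \vp(F^\times)$. Its proof comes down to a single formula. The quotient
\[ z \cdot \frac{f(T+1)}{f(T)}, \quad \text{where } f(T) = \sum_{g \in \Gal(L/F)} \left( \frac{g(z)}{z} \right)^T, \]
is Galois invariant, and its Gauss valuation is $\vp(z)$.

The statement of prop \ref{key} is not new, since it follows from Le Borgne's theorem, but we have not seen this proof of it elsewhere. The sum $f$ is the Poincar\'e series from the usual proof of Hilbert's theorem 90, formed with a variable power of the cocycle. From \cite{BR25} we keep the idea of letting $G_n$ act on the $n$th component of an element of the tilt, as well as the proof of the easy inclusion in theorem A. Apart from textbook facts, we quote only the construction of the field of norms and of its embedding in the tilt, without which theorem A cannot be stated.

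Berger and Rozensztajn deduce from theorem A a sharper statement for Lubin-Tate extensions, where $X_K(K_\infty) = k\dpar{Y}$ and $\Gamma = \OO_K^\times$. In the last section we follow their deduction, so as to obtain their theorem B for $p=2$ as well (theorem \ref{ltmain}).

\begin{enonce*}{Theorem B}
In the Lubin-Tate case, let $G = 1+p^j \OO_K$ with $j \geq 1$, and $j \geq 2$ if $p=2$. Then $k\dpar{Y}$ is the set of $x \in \et_{K_\infty}$ that satisfy \eqref{defsh} for the $Y$-adic valuation, with $\lambda = dj$ and some $\mu$.
\end{enonce*}

\section{Value groups}
\label{secval}

This section contains two results about valuations. The first one forces a valuation to belong to a given value group, and the second one produces a valuation that does not. We normalize $\vp$ by $\vp(p)=1$.

\subsection{Almost invariant elements}
\label{subkey}

If $L$ is a $p$-adic field, let $\tate{L}$ be the ring of power series $f = \sum_{i \geq 0} a_i T^i$ with $a_i \in L$ and $a_i \to 0$, and let $\vp(f) = \min_i \vp(a_i)$. Gauss's lemma says that $\vp(f_1 f_2) = \vp(f_1)+\vp(f_2)$. The substitutions $T \mapsto T+1$ and $T \mapsto T-1$ are inverse to each other and do not decrease $\vp$, so that $\vp(f(T+1)) = \vp(f(T))$.

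Let $U$ be the group of $u \in L$ such that $\vp(u-1) > 1/(p-1)$. If $u \in U$, then $\vp(\log u) > 1/(p-1)$ and $\exp(\log u) = u$. Since $\vp(i!) \leq i/(p-1)$, the series $u^T = \exp(T \log u)$ belongs to $\tate{L}$. We have $(uu')^T = u^T (u')^T$ and $u^{T+1} = u \cdot u^T$.

\begin{prop}
\label{key}
Let $F$ be a $p$-adic field, and let $L$ be a Galois extension of $F$, with group $H$ and completion $\hat{L}$. If $z \in \hat{L}^\times$ and $\vp(g(z)/z-1) > 1/(p-1)$ for all $g \in H$, then $\vp(z) \in \vp(F^\times)$.
\end{prop}

\begin{proof}
Multiplying $z$ by an element of $1+p^2 \OO_{\hat{L}}$ affects neither the hypothesis nor the conclusion. We can therefore assume that $z \in L$, and then that $L/F$ is finite. The group $H$ acts on $\tate{L}$ through the coefficients. Let $u_g = g(z)/z \in U$, and let
\[ f(T) = \sum_{g \in H} u_g^T \in \tate{L}. \]
This series is nonzero because $f(0) = [L:F]$. If $h \in H$, then $h(u_g) = u_{hg}/u_h$, so that $h$ multiplies $f(T)$ by $u_h^{-T}$. It also multiplies $z \cdot f(T+1)$ by $u_h \cdot u_h^{-T-1} = u_h^{-T}$. Hence $H$ fixes the quotient $R = z \cdot f(T+1)/f(T)$.

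Let $Q = \prod_{h \in H} h(f)$. Both $Q$ and $QR$ are nonzero elements of $\tate{L}$ fixed by $H$, so their coefficients are in $F$. By Gauss's lemma, $\vp(z) = \vp(QR) - \vp(Q)$, and this belongs to $\vp(F^\times)$.
\end{proof}

\begin{rema}
\label{bernoulli}
The function $R$ interpolates the ratios $\Tr_{L/F}(z^{i+1})/\Tr_{L/F}(z^i)$, which occur in Daniel Bernoulli's method for approximating a root of a polynomial.
\end{rema}

\subsection{Discretely valued subfields}
\label{subdisc}

The next lemma is the classical fact that a complete discretely valued field has no proper immediate extension.

\begin{lemm}
\label{newval}
Let $B$ be a field with a real valuation $\val$, and let $A$ be a complete discretely valued subfield that has the same residue field as $B$. If $x \in B \setminus A$, there exists $y \in A$ such that $\val(x-y) \notin \val(A^\times)$. Any such $y$ satisfies $\val(y) \geq \val(x)$.
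\end{lemm}

\begin{proof}
Since $A$ is closed in $B$, the numbers $\val(x-y)$ for $y \in A$ are bounded above. If they were all in the discrete group $\val(A^\times)$, one of them, say $\val(x-y)$, would be the largest. The residue fields being equal, there would then be an $a \in A$ with $\val(x-y-a) > \val(x-y)$, which is absurd. Finally, if $\val(y) < \val(x)$, then $\val(x-y) = \val(y) \in \val(A^\times)$.
\end{proof}

\section{The tilt and the field of norms}
\label{secfon}

We return to the extension $K_\infty/K$ of the introduction, and write $\et = \et_{K_\infty}$, $\efont = X_K(K_\infty)$ and $\ell = p^d$. A superscript $+$ denotes the ring of integers. We fix notation in \S\ref{subsh} and \S\ref{subemb}, and prove theorem A in \S\ref{subdec}.

\subsection{Super-H\"older vectors}
\label{subsh}

The sets $G_n = \{ g^{p^n},\ g \in G \}$ are open normal subgroups of $G$, of index $\ell^n$, and they form a basis of neighborhoods of $1$ (see \S 4 of \cite{DDMS}). The group $\Gamma$ acts on $\et$ by isometries. For $x \in \et$, let
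\[ \rho(x) = \liminf_{n \to +\infty} \ \ell^{-n} \cdot \inf_{g \in G_n} \ve(g(x)-x) \in [0,+\infty]. \]
Since $\ve(g(x)-x) \geq \ve(x)$, finitely many values of $n$ in \eqref{defsh} can always be dealt with by decreasing $\mu$. Hence $x \in \et^{\dsh}$ if and only if $\rho(x)>0$. The formulas $g(x^p)-x^p = (g(x)-x)^p$ and, for $x \neq 0$, $g(1/x)-1/x = (x-g(x))/(x \cdot g(x))$ show that
\begin{equation}
\label{rhoprop}
\rho(x^p) = p \cdot \rho(x) \quad \text{and} \quad \rho(1/x) = \rho(x).
\end{equation}

If $G'$ is another uniform open subgroup of $\Gamma$, then $G_j \subset G'$ for some $j$, and $G_{n+j} \subset G'_n$ for all $n$. By symmetry, the condition $\rho(x)>0$ is independent of $G$. We take $G$ inside the inertia subgroup, and replace $K$ by $K_\infty^G$. This only changes the embedding of $\efont$ in $\et$ by a power of $\phi$, and so has no effect on theorem A. The field $K_n = K_\infty^{G_n}$ is now totally ramified of degree $\ell^n$ over $K$, so that
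\begin{equation}
\label{valkn}
\vp(K_n^\times) = \ell^{-n} \cdot \vp(K^\times).
\end{equation}
We denote by $k$ the residue field of $K$, which is also that of $\hat{K}_\infty$.

\subsection{The embedding}
\label{subemb}

The tilt comes with a multiplicative $G$-equivariant map $x \mapsto x^\sharp$ from $\et$ to $\hat{K}_\infty$. It satisfies $\vp(x^\sharp) = \ve(x)$, and it induces a ring homomorphism $\et^+ \to \OO_{\hat{K}_\infty}/p$ (see \S 3 of \cite{S12}). If $a,b \in \et^+$ and $0 \leq r \leq p/(p-1)$, then
\begin{equation}
\label{sharp}
\ve(a-b) \geq r \quad \text{implies} \quad \vp(a^\sharp - b^\sharp) \geq r.
\end{equation}
Indeed, $r/p \leq 1$, so that $\vp((a^{1/p})^\sharp - (b^{1/p})^\sharp) \geq r/p$, and the binomial formula then gives $\vp(a^\sharp - b^\sharp) \geq \min(r,1+r/p) = r$.

For $x \in \et$ and $n \geq 0$, let $x^{(n)} = (x^{1/\ell^n})^\sharp$. We have $\vp(x^{(n)}) = \ell^{-n} \cdot \ve(x)$, and the map $x \mapsto x^{(n)}$ is additive modulo $p$ on $\et^+$.

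The elements of $\efont$ are the sequences $y = (y_n)_{n \geq 0}$ with $y_n \in K_n$ and $\Nm_{K_{n+1}/K_n}(y_{n+1}) = y_n$. The extension $K_\infty/K$ is strictly APF by \cite{S72}, and the construction of Fontaine and Wintenberger (\S 2 and \S 4.2 of \cite{W83}) reads as follows.

\begin{theo}
\label{fw}
The set $\efont$ is a field of characteristic $p$, with the following properties.
\begin{enumerate}
\item It is complete for the valuation $y \mapsto \vp(y_0)$, its value group is $\vp(K^\times)$, and the map $y \mapsto y_0$ identifies its residue field with $k$.
\item There are a constant $0 < c \leq 1$ and a $G$-equivariant embedding of valued fields $\efont \subset \et$ such that $\vp(y^{(n)} - y_n) \geq c$ for all $y \in \efont^+$ and $n \geq 0$.
\end{enumerate}
\end{theo}

The congruences in item (2) are the ones that define the embedding, in \cite{BR25} as well as here. The map $x \mapsto x^{(0)}$ embeds the residue field of $\et$ in $k$, and $\efont^+$ already maps onto $k$. The fields $\efont$ and $\et$ therefore have the same residue field.

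\subsection{Decompletion}
\label{subdec}

We now play prop \ref{key} against lemma \ref{newval}.

\begin{theo}
\label{main}
Let $x \in \et$.
\begin{enumerate}
\item If $x \in \efont$, then $\rho(x) \geq c$.
\item If $\rho(x) > 1/(p-1)$, then $x \in \efont$.
\end{enumerate}
Consequently, $\et^{\dsh} = \cup_{m \geq 0} \phi^{-m}(\efont)$ and $(\et^+)^{\dsh} = \cup_{m \geq 0} \phi^{-m}(\efont^+)$.
\end{theo}

\begin{proof}
By \eqref{rhoprop}, we can assume in both items that $x \in \et^+$.

If $x \in \efont^+$ and $g \in G_n$, then $g(x_n) = x_n$. Theorem \ref{fw} gives $\vp((g(x)-x)^{(n)}) \geq c$, that is $\ve(g(x)-x) \geq c \ell^n$. This proves the first item.

Suppose now that $\rho(x) > 1/(p-1)$ and that $x \notin \efont$. By lemma \ref{newval}, there exists $y \in \efont^+$ such that $\delta = \ve(x-y)$ is not in $\vp(K^\times)$. Choose $r$ with $1/(p-1) < r < \min(\rho(x),p/(p-1))$, and then $n$ so large that
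\[ \delta/\ell^n < \min\left(c,\ r-\frac{1}{p-1}\right) \quad \text{and} \quad \ve(g(x)-x) \geq r \ell^n \text{ for all $g \in G_n$.} \]
Let $z = x^{(n)} - y_n \in \hat{K}_\infty$. We have $\vp(z - (x-y)^{(n)}) \geq c$, and therefore $\vp(z) = \delta/\ell^n$. If $g \in G_n$, then $g(z)-z = g(x)^{(n)} - x^{(n)}$, and this has valuation at least $r$ by \eqref{sharp}. Hence
\[ \vp(g(z)/z-1) \geq r - \delta/\ell^n > 1/(p-1). \]
Prop \ref{key}, applied to $K_\infty/K_n$, shows that $\delta/\ell^n \in \vp(K_n^\times)$. By \eqref{valkn}, this means that $\delta \in \vp(K^\times)$, which is a contradiction. This proves the second item.

Since $\rho(\phi^m(x)) = p^m \rho(x)$, the two items show that $\rho(x)>0$ if and only if $\phi^m(x) \in \efont$ for some $m \geq 0$.
\end{proof}

\begin{rema}
\label{explicit}
If $x$ satisfies \eqref{defsh} with $\lambda=\mu=0$, then $\rho(x) \geq 1$. For $p \neq 2$ we get $x \in \efont$, which is the explicit inclusion given in item (1) of theorem 2.2.3 of \cite{BR25}.
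\end{rema}

\section{Lubin-Tate extensions}
\label{seclt}

It remains to single out $\efont$ inside its perfection. This is done by the Taylor expansion argument of prop 3.1.5 of \cite{BR25}, which we first carry out in the setting of \S\ref{secfon}.

\subsection{Removing the perfection}
\label{subdeperf}

Let $Y$ be a uniformizer of $\efont$, so that $\efont = k\dpar{Y}$ and $G$ acts trivially on $k$. Since $Y^{1/p} \notin \efont$, theorem \ref{main} gives $c \leq \rho(Y) \leq p/(p-1)$.

\begin{prop}
\label{deperf}
If $x \in \efont$, there exists $\mu \in \RR$ such that $\ve(g(x)-x) \geq \ve(g(Y)-Y) + \mu$ for all $g \in G$. If $x \in \et \setminus \efont$, then $\rho(x) < \rho(Y)$.
\end{prop}

\begin{proof}
Replacing $x$ by $1/x$ if necessary, we can assume that $x \in \et^+$. If $f \in k\dcroc{T}$ and $\eps = g(Y)-Y$, then
\[ g(f(Y)) - f(Y) \in f'(Y) \cdot \eps + \eps^2 \cdot \efont^+, \]
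which gives the first claim. If $f' \neq 0$, then $\ve(\eps) > \ve(f'(Y))$ for all $g \in G_n$ once $n$ is large, because $\rho(Y)>0$. The same formula then shows that $\rho(f(Y)) = \rho(Y)$.

Now take $x \notin \efont$. If $\rho(x)=0$, we are done. Otherwise, by theorem \ref{main}, there is a smallest $m \geq 1$ such that $x^{p^m} = f(Y) \in \efont^+$. The element $f(Y)$ is not a $p$th power in $\efont$, and $k$ is perfect, so that $f' \neq 0$. Hence $\rho(x) = p^{-m} \rho(Y) < \rho(Y)$.
\end{proof}

\subsection{The action of $\OO_K^\times$}
\label{sublt}

Let $K$ be an extension of $\Qp$ of degree $d$, with uniformizer $\pi$ and residue field $k$ of cardinality $q$. Let $K_\infty$ be obtained by adjoining to $K$ the torsion of a Lubin-Tate group $\LT$ attached to $\pi$ (see \cite{LT65}). We make the usual identifications $\Gamma = \OO_K^\times$ and $\efont = k\dpar{Y}$, under which $g(Y) = [g](Y)$. Let $G = 1+p^j \OO_K$, with $j \geq 1$, and $j \geq 2$ if $p=2$. This group is uniform, with $G_n = 1+p^{j+n} \OO_K$, and the previous results apply over the base field $K_\infty^G$. Let $\vy = \ve/\ve(Y)$.

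\begin{theo}
\label{ltmain}
An element $x \in \et$ belongs to $k\dpar{Y}$ if and only if there exists $\mu \in \RR$ such that $\vy(g(x)-x) \geq p^{dj} \cdot p^{dn} + \mu$ for all $n \geq 0$ and $g \in G_n$.
\end{theo}

\begin{proof}
The addition law of $\LT$ is congruent to $T_1+T_2$ modulo $T_1 T_2$, and $[\pi](Y) = Y^q$ in $k\dcroc{Y}$. If $b \in \OO_K$ is nonzero, we therefore have $\vy([1+b](Y)-Y) = \vy([b](Y)) = q^{\val_\pi(b)}$. Hence
\[ \min_{g \in G_n} \vy(g(Y)-Y) = p^{dj} \cdot p^{dn}. \]
The condition is thus necessary by the first claim of prop \ref{deperf}. It implies that $\rho(x) \geq \rho(Y)$, so it is sufficient by the second claim.
\end{proof}

\begin{rema}
\label{optimal}
If $K=\Qp$, then $K_\infty^G$ has ramification index $(p-1)p^{j-1}$, so that $\rho(Y) = p^j \cdot \ve(Y) = p/(p-1)$ and $\rho(Y^{1/p}) = 1/(p-1)$. The constant $1/(p-1)$ in theorem \ref{main} is therefore the best possible.
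\end{rema}

\end{document}
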